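\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,array,enumitem}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\setlist[enumerate,1]{label=\textup{(\arabic*)},ref=\arabic*}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\GU}{\operatorname{GU}}
\newcommand{\SU}{\operatorname{SU}}
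\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\PGU}{\operatorname{PGU}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PSU}{\operatorname{PSU}}
\newcommand{\PSp}{\operatorname{PSp}}
\newcommand{\POm}{\mathrm P\Omega}

\title{Composition factors of finite real groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the composition factors of the finite groups in which
every element is conjugate to its inverse. They are the groups of
prime order, the alternating groups, the simple linear, symplectic
and orthogonal groups, the groups ${}^3D_4(q)$, and ten sporadic
groups. The unitary groups $\PSU_n(q)$ with $n=3$ or $n\geq5$ do not
occur. The same list is obtained for the finite groups all of whose
complex representations can be written over $\R$.
Tiep and Zalesski, and Vinroot, previously found the simple groups
that belong to these two classes.
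\end{abstract}

\section{Introduction}

A finite group $G$ is \emph{real}, or \emph{ambivalent}, if each of
its elements is conjugate to its inverse. This holds exactly when all
characters of $G$ are real-valued. The group is \emph{totally
orthogonal} if, more strongly, $\R$ is a splitting field for it.
Berggren \cite{Berggren} and Kerber \cite{Kerber} studied these
conditions for alternating groups and wreath products.
Tiep and Zalesski \cite{TZ} classified the real quasisimple groups.
By work of Vdovin and Gal't \cite{VG} and of Vinroot \cite{VinrootTO},
every real simple group is totally orthogonal.

These results do not identify the composition factors of real groups,
because a normal subgroup of a real group need not be real. For
instance, $A_7$ is not real, although $S_7$ is. For the smaller class
of groups with rational character table, the composition factors are
known. Feit and Seitz \cite{FS} found the nonabelian ones. Thompson
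\cite{Thompson} bounded the orders of the abelian ones by $11$, and
Guo, Liu and Xiong \cite{GLX} lowered this bound to the sharp value
$5$. To our knowledge, the corresponding problem for real groups has
remained open. We solve it, using the classification of finite simple
groups.

Let $\mathcal R$ consist of the simple groups among
\begin{equation}\label{eq:families}
 C_p,\quad A_n,\quad \PSL_n(q),\quad \PSp_{2n}(q),\quad
 \POm^{\epsilon}_n(q),\quad {}^3D_4(q),
\end{equation}
together with the ten sporadic groups
\begin{equation}\label{eq:sporadic}
 M_{12},\quad J_1,\quad J_2,\quad J_3,\quad HS,\quad He,\quad Suz,
 \quad O'N,\quad Fi_{22},\quad HN.
\end{equation}
Note that $\mathcal R$ contains $\PSU_4(q)\cong\POm_6^-(q)$.

\begin{theorem}\label{thm:main}
For a finite simple group $S$, the following are equivalent.
\begin{enumerate}
\item $S$ is a composition factor of a finite real group.
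\item $S$ is a composition factor of a finite totally orthogonal group.
\item $S\in\mathcal R$.
\end{enumerate}
\end{theorem}

A necessary condition for (1) is that each element of $S$ be mapped to
its inverse by some automorphism of $S$. We call a group with this
property \emph{automorphically real}. Our second result shows that
this condition accounts for all the omissions from $\mathcal R$ except
the unitary groups.

\begin{theorem}\label{thm:automorphic}
A finite simple group $S$ is a composition factor of a finite
automorphically real group if and only if $S\in\mathcal R$ or
$S\cong\PSU_n(q)$ for some $n$ and $q$.
\end{theorem}

For the unitary groups, the obstruction lies in an outer coset. A
unipotent character of symplectic type has only nonreal extensions to
the group obtained by adjoining the transpose-inverse automorphism.
To use this, we need a reduction that controls all characters of an
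almost simple group, including their values outside the socle. It
holds over any field. For a subfield $K$ of $\C$, call a finite group
\emph{$K$-valued} if its characters take values in $K$, and
\emph{$K$-split} if $K$ is a splitting field for it.

\begin{theorem}\label{thm:reduction}
Let $S$ be a nonabelian composition factor of a finite group $G$.
If $G$ is $K$-valued, respectively $K$-split, then so is some almost
simple group with socle $S$.
\end{theorem}

Passing to almost simple groups is also the approach of Feit and Seitz
\cite{FS}, and of Trefethen \cite{Trefethen} for character fields of
bounded degree. The information on Frobenius--Schur indicators of
classical groups that we need is due to Gow, Klyachko, Ohmori, Thiem,
Vinroot and Zelevinsky. It is stated where it is used.

\medskip
\noindent\textbf{Organization of the paper.}
Section~\ref{sec:reduction} transfers fields of values and splitting
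fields from a group to the automorphism group that it induces on a
composition factor. Section~\ref{sec:indicators} computes indicators
in extensions of degree two. Section~\ref{sec:unitary} excludes the
unitary groups, and Section~\ref{sec:exceptional} excludes the other
simple groups outside $\mathcal R$. Section~\ref{sec:existence}
realizes the members of $\mathcal R$, and Section~\ref{sec:proofs}
assembles the proofs. The numerical data for the groups
\eqref{eq:sporadic} are in the appendix.

\medskip
\noindent\textbf{Notation.}
All groups are finite and all characters are complex. Characters of a
quotient group are identified with their inflations. For a character
$\chi$ of $G$, we write
\[
 \nu(\chi)=\frac1{|G|}\sum_{g\in G}\chi(g^2),
 \qquad
 D(G)=\sum_{\psi\in\Irr(G)}\psi(1).
\]
If $\chi$ is irreducible, then $\nu(\chi)$ is $1$ when $\chi$ is
afforded over $\R$, is $0$ when $\chi\neq\overline\chi$, and is $-1$
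when its module has a nondegenerate invariant alternating form.
The Frobenius--Schur count of involutions \cite[Chapter~4]{Isaacs}
shows that $G$ is totally orthogonal if and only if
\begin{equation}\label{eq:count}
 D(G)=|\{g\in G:g^2=1\}|.
\end{equation}
The properties of being $K$-valued and $K$-split pass to quotients.

\section{Reduction to almost simple groups}\label{sec:reduction}

In this section, $K$ is a subfield of $\C$. We treat the characters of
an induced almost simple group in two steps, beginning with those that
are nontrivial on the socle.

\begin{lemma}\label{lem:induction}
Let $N=S_1\times\cdots\times S_t$ be a minimal normal subgroup of $G$,
where the $S_i$ are nonabelian simple groups. Put $H=N_G(S_1)$ and
$A=H/C_G(S_1)$. Let $\psi\in\Irr(A)$ be nontrivial on the image of
$S_1$, and regard $\psi$ as a character of $H$. Then the following
statements hold.
\begin{enumerate}
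\item The induced character $\chi=\psi^G$ is irreducible.
\item If $\chi$ takes values in $K$, then so does $\psi$.
\item If $\chi$ is afforded over $K$, then so is $\psi$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $W$ afford $\psi$. Choose $g_i\in G$ with $g_1=1$ and
$g_iS_1g_i^{-1}=S_i$. The induced module is
\[
 V=W_1\oplus\cdots\oplus W_t,\qquad W_i=g_iW.
\]
The fixed space of $S_1$ on $W$ is a proper $H$-submodule, so it is
zero. For $j\neq1$ we have $S_j\leq C_G(S_1)$, so $S_j$ acts trivially
on $W$. By conjugation, $S_i$ has no nonzero fixed vector in $W_i$ and
acts trivially on every other summand. Hence
\[
 e_i=1-\frac1{|S_i|}\sum_{s\in S_i}s\ \in\ \Q G
\]
acts on $V$ as the projection onto $W_i$.

Let $U$ be a nonzero $G$-submodule of $V$. Then $e_iU\neq0$ for some
$i$, and so $U\cap W_i\neq0$. Applying $g_i^{-1}$ gives
$U\cap W\neq0$. Since $W$ is irreducible for $H$, we obtain
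$W\leq U$, and therefore $U=V$. This proves (1).

Every $h\in H$ commutes with $e_1$. Taking the trace of $he_1$ on $V$
gives
\[
 \psi(h)=\chi(h)-\frac1{|S_1|}\sum_{s\in S_1}\chi(hs),
\]
which proves (2). Finally, if a $KG$-module $V_0$ affords $\chi$, then
the $KH$-module $e_1V_0$ affords $\psi$. This proves (3).
\end{proof}

The remaining characters are recovered with Gallagher's theorem. The
same device is used for rational values in \cite[Lemma~6.9]{GLX}.
We need the fact that every nonabelian simple group $S$ has a
nontrivial irreducible character that extends to $\Aut(S)$; see
\cite[Theorems~2--4]{BCLP}.

\begin{lemma}\label{lem:gallagher}
Let $A$ be almost simple with socle $S$. Suppose that every
$\psi\in\Irr(A)$ with $S\not\leq\ker\psi$ takes values in $K$,
respectively is afforded over $K$. Then $A$ is $K$-valued,
respectively $K$-split.
\end{lemma}

\begin{proof}
Choose $\theta\in\Irr(A)$ such that $\theta_S$ is irreducible and
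nontrivial, and let $\beta\in\Irr(A/S)$. By Gallagher's theorem
\cite[Corollary~6.17]{Isaacs}, $\theta\beta$ is irreducible. The
hypothesis thus applies to both $\theta$ and $\theta\beta$.

Let $X$ and $B$ afford $\theta$ and $\beta$, and put $Y=X\otimes B$.
Schur's lemma gives an isomorphism of $A$-modules
$B\cong\Hom_S(X,Y)$. Averaging over $S$ projects $\Hom_{\C}(X,Y)$ onto
$\Hom_S(X,Y)$, so
\[
 \beta(a)=\frac1{|S|}\sum_{x\in aS}(\theta\beta)(x)\,\theta(x^{-1})
 \qquad(a\in A).
\]
Thus $\beta$ takes values in $K$. If $\theta$ and $\theta\beta$ are
afforded by $KA$-modules $X_0$ and $Y_0$, then
$\Hom_{KS}(X_0,Y_0)$ affords $\beta$, because its formation commutes
with extension of scalars.
\end{proof}

\section{Indicators in extensions of degree two}\label{sec:indicators}

Throughout this section, $\Gamma=N\rtimes\langle t\rangle$, where $t$
has order $2$. The \emph{twisted indicator} of $\chi\in\Irr(N)$ is
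\[
 \eta(\chi)=\frac1{|N|}\sum_{g\in\Gamma\setminus N}\chi(g^2).
\]
By Kawanaka and Matsuyama \cite{KM}, we have
$\eta(\chi)\in\{0,1,-1\}$, and $\eta(\chi)\neq0$ exactly when
$\chi^t=\overline\chi$. Since $\sum_\chi\chi(1)\chi$ is the regular
character of $N$,
\begin{equation}\label{eq:twisted-count}
 \sum_{\chi\in\Irr(N)}\eta(\chi)\chi(1)
 =|\{g\in\Gamma\setminus N:g^2=1\}|.
\end{equation}

\begin{definition}\label{def:positive}
The pair $(\Gamma,N)$ is \emph{positive} if $\eta(\chi)=1$ for every
$\chi\in\Irr(N)$.
\end{definition}

By \eqref{eq:twisted-count}, this means that $\Gamma\setminus N$
contains exactly $D(N)$ involutions. Inflation does not change twisted
indicators. Hence, if $(\Gamma,N)$ is positive and $Z\leq N$ is normal
in $\Gamma$, then $(\Gamma/Z,N/Z)$ is positive.

The next lemma supplies both our examples and our obstruction.

\begin{lemma}\label{lem:positive}
Let $(\Gamma,N)$ be positive. Then the following statements hold.
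\begin{enumerate}
\item The group $N$ is automorphically real.
\item If no $\chi\in\Irr(N)$ has $\nu(\chi)=-1$, then $\Gamma$ is
totally orthogonal.
\item If $\chi\in\Irr(N)$ has $\nu(\chi)=-1$, then $\chi$ has two
extensions to $\Gamma$, and complex conjugation interchanges them.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\chi^t=\overline\chi$ for all $\chi\in\Irr(N)$. Hence $x^t$
is $N$-conjugate to $x^{-1}$ for every $x\in N$, proving (1).

Suppose that $\chi$ is not real-valued. Then $\chi^t\neq\chi$, so
$\chi^\Gamma$ is irreducible. Every square in $\Gamma$ lies in $N$,
and therefore
\[
 \nu(\chi^\Gamma)
 =\frac1{2|N|}\sum_{g\in\Gamma}(\chi+\chi^t)(g^2)
 =\nu(\chi)+\eta(\chi)=1.
\]
Suppose instead that $\chi$ is real-valued. Then $\chi^t=\chi$, so
$\chi$ has exactly two extensions to $\Gamma$. Each extension
$\widehat\chi$ satisfies
\begin{equation}\label{eq:extension}
 \nu(\widehat\chi)
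 =\frac{\nu(\chi)+\eta(\chi)}2=\frac{\nu(\chi)+1}2.
\end{equation}
Every irreducible character of $\Gamma$ arises in one of these two
ways, which gives (2). If $\nu(\chi)=-1$, then $\nu(\widehat\chi)=0$
by \eqref{eq:extension}. The complex conjugate of $\widehat\chi$ is
then an extension of $\chi$ different from $\widehat\chi$, proving (3).
\end{proof}

We use three known families of positive pairs. Let $\tau$ denote the
transpose-inverse map. We define $\GU_n(q)$ by the Hermitian form with
identity Gram matrix, and $\Sp_{2n}(q)$ by the alternating form with
Gram matrix
$\left(\begin{smallmatrix}0&I_n\\-I_n&0\end{smallmatrix}\right)$.

\begin{proposition}\label{prop:classical-pairs}
The pair $(N\rtimes\langle t\rangle,N)$ is positive in each of the
following cases.
\begin{enumerate}
\item $N=\GL_n(q)$, and $t$ acts as $\tau$.
\item $N=\GU_n(q)$, and $t$ acts as $\tau$.
\item $N=\Sp_{2n}(q)$ with $q$ odd, and $t$ acts as conjugation by
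$\operatorname{diag}(-I_n,I_n)$.
\end{enumerate}
\end{proposition}

\begin{proof}
In the first two cases, $(gt)^2=1$ if and only if the matrix $g$ is
symmetric. So the assertion is that $D(N)$ equals the number of
symmetric matrices in $N$. For $\GL_n(q)$ this is due to Gow
\cite{Gow83} when $q$ is odd and to Klyachko \cite{Klyachko} in
general. For $\GU_n(q)$ it is due to Thiem and Vinroot
\cite[Section~5]{TV}. In the third case, the assertion that all
twisted indicators equal $1$ is the main theorem of Vinroot
\cite{VinrootSp}.
\end{proof}

\section{The unitary groups}\label{sec:unitary}

\noindent\textbf{Assumptions.}
In this section, $q=p^f$ with $p$ prime, and $S=\PSU_n(q)$, where
$n\geq3$, $n\neq4$ and $(n,q)\neq(3,2)$. We show that no almost simple
group with socle $S$ is real.

We recall the following facts about unipotent characters of
$\GU_n(q)$; see \cite{LS} and \cite[Chapters~12 and~13]{Carter}. They
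are rational-valued, they contain the centre in their kernels, and
they remain irreducible on $\SU_n(q)$. The group $\GU_m(q)$ has a
cuspidal unipotent character $\rho_m$ exactly when $m$ is a triangular
number, and it is then unique. Ohmori \cite{Ohmori} determined its
Schur indices (see also \cite{Lusztig}). At the real place, the result
is
\begin{equation}\label{eq:ohmori}
 \nu(\rho_m)=(-1)^{\lfloor m/2\rfloor}.
\end{equation}
We include the standard deduction for the noncuspidal characters that
we need.

\begin{lemma}\label{lem:symplectic-unipotent}
Some unipotent character $\chi$ of $\GU_n(q)$ has $\nu(\chi)=-1$.
\end{lemma}

\begin{proof}
Put $m=3$ if $n$ is odd and $m=6$ if $n$ is even. Since $n\neq4$, we
have $n=m+2k$ with $k\geq0$. By \eqref{eq:ohmori}, $\nu(\rho_m)=-1$.

Let $P$ be a parabolic subgroup of $\GU_n(q)$ with Levi factor
$\GU_m(q)\times(\F_{q^2}^{\times})^k$. Inflate $\rho_m$ to $P$, and
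let $V$ be the module obtained by inducing to $\GU_n(q)$. The
alternating form on the module for $\rho_m$ induces a nondegenerate
invariant alternating form on $V$.

The constituents of $V$ are unipotent. Their multiplicities are the
irreducible character degrees of the relative Weyl group, which has
type $B_k$; see \cite[Chapters~10 and~13]{Carter}. In particular, some
constituent $\chi$ has multiplicity one. As $\chi$ is real-valued, the
submodule affording it is orthogonal to all other homogeneous
components of $V$. The form is therefore nondegenerate on this
submodule, and $\nu(\chi)=-1$.
\end{proof}

The next lemma shows that diagonal automorphisms do not suffice to
invert the elements of $S$.

\begin{lemma}\label{lem:nonreal-torus}
Some element of $S$ is not conjugate to its inverse in $\PGU_n(q)$.
\end{lemma}

\begin{proof}
Let $m$ be the largest odd integer with $m\leq n$. Our assumptions
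give $m\geq3$ and $(q,2m)\neq(2,6)$. By Zsigmondy's theorem, there is
a prime $r$ modulo which $q$ has order $2m$. This prime is odd,
divides $q^m+1$, and does not divide $q+1$. The order of $-q$ modulo
$r$ is $m$.

Let $x$ be an element of order $r$ in a cyclic maximal torus of order
$q^m+1$ of $\GU_m(q)\leq\GU_n(q)$. Its eigenvalues other than $1$ are
\[
 \lambda^{(-q)^i}\qquad(0\leq i<m),
\]
where $\lambda$ has order $r$. Since $r\nmid q+1$, we have
$x\in\SU_n(q)$.

Suppose that the image of $x$ is inverted in $\PGU_n(q)$. Then $x$ is
conjugate to $zx^{-1}$ for a scalar $z$ with $z^{q+1}=1$. Taking
$r$th powers gives $z^r=1$, so $z=1$. Thus $\lambda^{-1}$ is an
eigenvalue of $x$, and $-1$ is a power of $-q$ modulo $r$. This is
impossible because $m$ is odd.
\end{proof}

\begin{proposition}\label{prop:unitary}
No group $A$ with $S\leq A\leq\Aut(S)$ is real.
\end{proposition}

\begin{proof}
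Write $M=\PGU_n(q)$. By \cite[Section~2.5]{GLS},
\[
 \Aut(S)=M\rtimes\langle\phi\rangle,
\]
where $\phi$ raises matrix entries to the $p$th power and has order
$2f$. On unitary matrices, $\phi^f$ agrees with $\tau$.

Suppose that $A$ is real. Its quotient $AM/M$ is cyclic and real, so
it has order at most $2$. Hence $A\leq M\langle\tau\rangle$. By
Lemma~\ref{lem:nonreal-torus}, $A\not\leq M$. If $\varepsilon$ denotes
the linear character of $M\langle\tau\rangle$ with kernel $M$, it
follows that $\varepsilon_A$ is a nontrivial character of $A/S$.

Choose $\chi$ as in Lemma~\ref{lem:symplectic-unipotent}. It is a
character of $M$, and $\chi_S$ is irreducible. By
Proposition~\ref{prop:classical-pairs}(2), the pair
$(M\langle\tau\rangle,M)$ is positive, being a quotient of a positive
pair. Lemma~\ref{lem:positive}(3) therefore provides an extension
$\widehat\chi$ of $\chi$ to $M\langle\tau\rangle$ whose complex
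conjugate is $\varepsilon\widehat\chi$.

Let $\psi$ be the restriction of $\widehat\chi$ to $A$. Then
$\overline\psi=\varepsilon_A\psi$. Since $\psi_S$ is irreducible and
$\varepsilon_A\neq1_A$, Gallagher's theorem gives
$\varepsilon_A\psi\neq\psi$. Thus $\psi$ is not real-valued, a
contradiction.
\end{proof}

\begin{remark}
By Proposition~\ref{prop:classical-pairs}(2) and the proof of
Lemma~\ref{lem:positive}(1), every element of $M$ is conjugate to its
inverse in $M\langle\tau\rangle$. All nonreal classes of this group
thus lie in the coset $M\tau$. For this reason, a reduction that only
controls the elements of the socle would not exclude the unitary
groups.
\end{remark}

\section{Exceptional and sporadic groups}\label{sec:exceptional}

The other simple groups outside $\mathcal R$ fail the weaker condition
of being automorphically real. We first check that this condition
passes to composition factors.

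\begin{lemma}\label{lem:automorphic-factors}
Every composition factor of an automorphically real group $G$ is
automorphically real.
\end{lemma}

\begin{proof}
This is clear for abelian factors, so let $S$ be a nonabelian one.
Take a series of characteristic subgroups of $G$ that cannot be
refined. Its factors are characteristically simple, so one of them
has the form
\[
 M/M_0=S_1\times\cdots\times S_t,\qquad S_i\cong S.
\]
Let $1\neq x\in S_1$, and choose a preimage $g\in M$. Some
automorphism of $G$ inverts $g$. It induces an automorphism of $M/M_0$
that permutes the $S_i$ and sends $x$ to $x^{-1}\in S_1$. It therefore
normalizes $S_1$, and its restriction to $S_1$ inverts $x$.
\end{proof}

We shall use two tests, each of which shows that a nonabelian simple
group $S$ is not automorphically real.
\begin{enumerate}[label=\textup{(T\arabic*)}]
\item Some $\Aut(S)$-invariant character of $S$ takes a nonreal value.
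\item The group $S$ is not real, and $|\Out(S)|$ is odd.
\end{enumerate}
For (T1), an element on which the value is nonreal cannot be inverted
by any automorphism. For (T2), if $\alpha\in\Aut(S)$ inverts $x$, then
so does its odd power $\alpha^{|\Out(S)|}$, which is inner.

\subsection{Exceptional groups of Lie type}

We regard $G_2(2)'\cong\PSU_3(3)$ and ${}^2G_2(3)'\cong\PSL_2(8)$ as
classical groups, and the Tits group ${}^2F_4(2)'$ as an exceptional
group.

\begin{proposition}\label{prop:exceptional}
An exceptional simple group of Lie type other than ${}^3D_4(q)$ is not
automorphically real.
\end{proposition}

\begin{proof}
The simple groups ${}^2B_2(q)$, ${}^2G_2(q)$ and ${}^2F_4(q)$ are not
real \cite{TZ}, and their outer automorphism groups have odd order.
So (T2) applies. The two irreducible characters of degree $27$ of the
Tits group are nonreal and extend to its automorphism group
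\cite{Atlas}, so (T1) applies.

The remaining types are $G_2$, $F_4$, $E_6$, ${}^2E_6$, $E_7$ and
$E_8$. By Geck \cite{Geck}, the corresponding group of adjoint type
has a cuspidal unipotent character $\chi$ with the following field of
values. The labels are those of \cite[Section~13.9]{Carter}, and
$\theta$ is a primitive cube root of unity.
\[
\begin{array}{c|cccccc}
 \chi&G_2[\theta]&F_4[\theta]&E_6[\theta]&{}^2E_6[\theta]
     &E_7[\xi]&E_8[\theta]\\ \hline
 \Q(\chi)&\Q(\theta)&\Q(\theta)&\Q(\theta)&\Q(\theta)
     &\Q(\sqrt{-q})&\Q(\theta)
\end{array}
\]
Thus $\chi$ and $\overline\chi$ are distinct unipotent characters.
Distinct unipotent characters restrict to distinct irreducible
characters of the simple group $S$, so $\chi_S$ is not real-valued.

By a theorem of Lusztig, recorded in \cite[Theorem~2.5]{Malle}, every
unipotent character of a simple group of one of these types is
invariant under all automorphisms, apart from certain noncuspidal
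characters of $G_2(3^f)$ and $F_4(2^f)$. Hence $\chi_S$ is
$\Aut(S)$-invariant, and (T1) applies.
\end{proof}

\subsection{Sporadic groups}

\begin{proposition}\label{prop:sporadic}
A sporadic simple group not listed in \eqref{eq:sporadic} is not
automorphically real.
\end{proposition}

\begin{proof}
The only real sporadic groups are $J_1$ and $J_2$ \cite{Atlas,TZ}.
The thirteen groups
\[
 M_{11},\ M_{23},\ M_{24},\ Co_1,\ Co_2,\ Co_3,\ Fi_{23},\ Th,\ B,\
 M,\ J_4,\ Ly,\ Ru
\]
have no outer automorphisms, so (T2) applies to them.

This leaves $M_{22}$, $McL$ and $Fi_{24}'$, each with $|\Out(S)|=2$.
Let $x\in S$ have order $7$, $11$ or $23$, respectively. By
\cite{Atlas}, $x$ is not conjugate to $x^{-1}$ in $S$, and $x$
commutes with an involution in $\Aut(S)\setminus S$. Therefore
$\Aut(S)=S\,C_{\Aut(S)}(x)$. The $\Aut(S)$-class of $x$ equals its
$S$-class, and so it does not contain $x^{-1}$.
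\end{proof}

\section{Realization of the composition factors}\label{sec:existence}

We now exhibit a totally orthogonal group for each member of
$\mathcal R$.

\begin{proposition}\label{prop:existence}
Every $S\in\mathcal R$ is a composition factor of a totally orthogonal
group.
\end{proposition}

\begin{proof}
Dihedral groups and symmetric groups are totally orthogonal. They
account for $C_p$ and $A_n$.

\medskip
\noindent\textbf{Case 1: $S=\PSL_n(q)$.}
Every irreducible character of $\GL_n(q)$ has Schur index $1$ over
$\Q$ \cite[Section~12]{Zelevinsky}, so none has indicator $-1$. By
Proposition~\ref{prop:classical-pairs}(1) and
Lemma~\ref{lem:positive}(2), the group
$\GL_n(q)\rtimes\langle\tau\rangle$ is totally orthogonal.

\medskip
\noindent\textbf{Case 2: $S=\PSp_{2n}(q)$.}
If $q$ is even, then $S$ itself is totally orthogonal, by Vinroot
\cite{VinrootEven}. Suppose that $q$ is odd. Gow \cite{Gow85} proved
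that every real-valued irreducible character of $\Sp_{2n}(q)$ with
$-I$ in its kernel has indicator $1$. Thus $S$ has no irreducible
character of indicator $-1$. Factoring out $\langle-I\rangle$ in
Proposition~\ref{prop:classical-pairs}(3) gives a positive pair
$(S\rtimes\langle t\rangle,S)$. By Lemma~\ref{lem:positive}(2), the
group $S\rtimes\langle t\rangle$ is totally orthogonal.

\medskip
\noindent\textbf{Case 3: $S=\POm_n^\epsilon(q)$.}
If $n$ is odd and $q$ is even, then $S$ is symplectic. Otherwise the
full isometry group $\mathrm O_n^\epsilon(q)$ is totally orthogonal.
This is due to Gow \cite{Gow85} for odd $q$ and to Vinroot
\cite{VinrootTO} for even $q$.

\medskip
\noindent\textbf{Case 4: $S={}^3D_4(q)$.}
Every element of $S$ is a product of two involutions \cite{VG}.
A finite simple group with this property is totally orthogonal
\cite{VinrootTO}.

\medskip
\noindent\textbf{Case 5: $S$ is listed in \eqref{eq:sporadic}.}
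Put $A=S$ if $S$ is $J_1$ or $J_2$, and $A=\Aut(S)=S.2$ otherwise.
The table in Appendix~\ref{app:data} shows that $D(A)$ is one more
than the number of involutions of $A$. By \eqref{eq:count}, $A$ is
totally orthogonal.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We prove the reduction first, and then deduce the two classifications.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Some chief factor of $G$ is a direct product of copies of $S$. After
passing to a quotient, we may assume that it is a minimal normal
subgroup $S_1\times\cdots\times S_t$. The group
$A=N_G(S_1)/C_G(S_1)$ is almost simple, with socle isomorphic to $S$.
By Lemma~\ref{lem:induction}, every irreducible character of $A$ that
is nontrivial on the socle takes values in $K$, respectively is
afforded over $K$. Lemma~\ref{lem:gallagher} extends this to all
irreducible characters of $A$.
\end{proof}

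\begin{proof}[Proof of Theorem~\ref{thm:automorphic}]
Let $S$ be a composition factor of an automorphically real group. Then
$S$ is automorphically real, by Lemma~\ref{lem:automorphic-factors}.
The classification of finite simple groups, together with
Propositions~\ref{prop:exceptional} and~\ref{prop:sporadic}, shows
that $S$ belongs to $\mathcal R$ or is a unitary group.

Conversely, totally orthogonal groups are real, and hence
automorphically real. So the members of $\mathcal R$ occur, by
Proposition~\ref{prop:existence}. The group $\GU_n(q)$ is
automorphically real, by Proposition~\ref{prop:classical-pairs}(2) and
Lemma~\ref{lem:positive}(1). So the simple unitary groups occur as
well.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:existence} shows that (3) implies (2), and (2)
clearly implies (1).

Assume (1), and suppose that $S\notin\mathcal R$. By
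Theorem~\ref{thm:automorphic}, $S\cong\PSU_n(q)$. Since
$\PSU_2(q)\cong\PSL_2(q)$ and $\PSU_4(q)\cong\POm_6^-(q)$, we have
$n\geq3$ and $n\neq4$. Also $(n,q)\neq(3,2)$, because $S$ is simple.
Theorem~\ref{thm:reduction}, with $K=\R$, gives a real almost simple
group with socle $S$. This contradicts Proposition~\ref{prop:unitary}.
Hence $S\in\mathcal R$.
\end{proof}

\appendix
\section{Character data for the sporadic groups}\label{app:data}

The table below gives the numbers used in Case~5 of
Proposition~\ref{prop:existence}. They depend only on the character
degrees, fusion markers and involution centralizer orders in
\cite{Atlas}.

For $A=S.2$, let $E$ be the sum of the degrees of the irreducible
characters of $S$ that are not $A$-invariant. An invariant character
has two extensions to $A$, whereas a pair of conjugate characters
induces a single irreducible character. Hence $D(A)=2D(S)-E$. In the
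last column, a semicolon separates the classes in $S$ from those
outside $S$.
\begingroup\small
\[
\begin{array}{l|r|r|r|l}
 A&D(S)&E&D(A)&\text{sizes of the classes of involutions}\\ \hline
 J_1&1464&&1464&1463\\
 J_2&2836&&2836&315,\ 2520\\
 M_{12}.2&924&164&1684&396,\ 495;\ 792\\
 HS.2&24508&3640&45376&5775,\ 15400;\ 1100,\ 23100\\
 J_3.2&26334&5984&46684&26163;\ 20520\\
 He.2&268618&58260&478976&24990,\ 187425;\ 266560\\
 O'N.2&2935824&389576&5482072&2857239;\ 2624832\\
 Suz.2&3075216&506000&5644432&135135,\ 2779920;\ 370656,\ 2358720\\
 Fi_{22}.2&42838576&6210400&79466752&3510,\ 1216215,\ 36486450;\\
 &&&&\quad 61776,\ 19459440,\ 22239360\\
 HN.2&79778226&8713076&150843376&1539000,\ 74064375;\ 75240000
\end{array}
\]
\endgroup
For each group, the class sizes add up to $D(A)-1$.

The table was compiled by hand, without machine verification. It can
be checked against the GAP Character Table Library \cite{CTblLib} with
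the following commands. For each group, they print $D(A)$, the sizes
of the classes of involutions, and the set of indicators.

\begingroup\small
\begin{verbatim}
LoadPackage("ctbllib");;
for id in ["J1", "J2", "M12.2", "HS.2", "J3.2", "He.2",
           "ON.2", "Suz.2", "Fi22.2", "HN.2"] do
  t := CharacterTable(id);;
  pos := Positions(OrdersClassRepresentatives(t), 2);;
  Print(id, " ", Sum(Irr(t), x -> x[1]), " ",
        SizesConjugacyClasses(t){pos}, " ",
        Set(Indicator(t, 2)), "\n");
od;
\end{verbatim}
\endgroup

\end{document}
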